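\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tm}{\tilde m}
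\newcommand{\tu}{\tilde u}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of non-uniqueness for the compressible Euler--Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao and Qu proved that, for any smooth electron density away from vacuum, the isentropic compressible Euler--Maxwell system on the three-dimensional torus has infinitely many entropy solutions with common initial data. Their momentum is in $C^\beta$ and their electromagnetic field is in $C^{1,\beta}$, for any given $\beta<\frac17$. They also found such a solution with strict energy dissipation. We give a short, self-contained proof of both theorems. All coefficients are frozen in small space-time cells that move at constant velocity, and each cell receives an exact, compactly supported solution of a linear system with constant coefficients. No mollification, transported phase, commutator estimate or stationary phase lemma is needed.
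\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isentropic compressible Euler--Maxwell system describes a gas of electrons moving against a fixed background of ions. We study it on $[0,T]\times\T^3$, where $\T^3=\R^3/(2\pi\Z)^3$ and $0<T<\infty$. For the electron density $n$, the momentum $m=nu$ and the electromagnetic field $(E,B)$, it consists of the fluid equations
\begin{equation}\label{euler}
\partial_tn+\Div m=0,\qquad
\partial_tm+\Div\Big(\frac{m\otimes m}{n}\Big)+\nabla p(n)=-nE-m\times B
\end{equation}
and the Maxwell equations
\begin{equation}\label{maxwell}
\partial_tE-\curl B=m,\qquad \partial_tB+\curl E=0,\qquad \Div E=h-n,\qquad \Div B=0 .
\end{equation}
Here $h=h(x)$ is the ion density and $p$ is the pressure law. Let $e(n)$ be the specific internal energy, so that $n^2\,de/dn=p$. A weak solution is an \emph{entropy solution} if the distribution $\cD$ defined by
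\begin{equation}\label{energy}
\partial_t\Big(\frac{|m|^2}{2n}+\frac{|E|^2+|B|^2}{2}+ne(n)\Big)
+\Div\Big(\Big(\frac{|m|^2}{2n}+ne(n)+p(n)\Big)\frac mn+E\times B\Big)=-\cD
\end{equation}
is nonnegative.

For the incompressible Euler equations, De Lellis and Sz\'ekelyhidi used convex integration to construct bounded \cite{DS09}, continuous \cite{DS13} and H\"older continuous \cite{DS14} solutions that do not conserve energy. With the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS17}, Isett \cite{Is18} reached every exponent below $\frac13$; see also \cite{BDSV19}. A local energy inequality is harder to obtain. Isett \cite{Is22} gave the first H\"older continuous examples, and De Lellis and Kwon \cite{DK22} raised the exponent to any $\beta<\frac17$. Giri, Kwon and Novack \cite{GKN} reached all exponents below $\frac13$ in the $L^3$-based scale.

For the compressible Euler equations, non-uniqueness of bounded entropy solutions goes back to \cite{DS10}; see \cite{CDK15,BM26} for later developments. Giri and Kwon \cite{GK22} obtained entropy solutions with smooth density and $C^\beta$ momentum, $\beta<\frac17$. Mao and Qu \cite{MQ26} recently constructed solutions with $C^\beta$ momentum for all $\beta<\frac13$, without the entropy inequality.

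For the Euler--Maxwell system, global smooth solutions near equilibria are studied, for example, in \cite{Pe15,GIP16}. Non-uniqueness of H\"older continuous entropy solutions was proved by Mao and Qu \cite{MQ23}, who extended the scheme of \cite{DK22,GK22}. Theirs is the only proof we know of, and the purpose of this paper is to give a simpler one.

\subsection{Main results}
Throughout, $\varepsilon_0>0$ and the data satisfy
\begin{equation}\label{data}
n_0,h\in C^\infty(\T^3),\qquad n_0\geq\varepsilon_0,\qquad \int_{\T^3}n_0=\int_{\T^3}h,\qquad p\in C^\infty([\varepsilon_0,\infty)).
\end{equation}
The following are Theorems 1.1 and 1.2 of \cite{MQ23}.

\begin{thm}\label{thm1}
Assume \eqref{data} and let $0\leq\beta<\frac17$. There are infinitely many weak solutions of \eqref{euler}--\eqref{maxwell} with
\begin{equation}\label{class}
n\in C^\infty([0,T]\times\T^3),\quad n|_{t=0}=n_0,\quad m\in C^\beta([0,T]\times\T^3),\quad E,B\in C^{1,\beta}([0,T]\times\T^3),
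\end{equation}
that have the same initial data and satisfy \eqref{energy} with $\cD=0$.
\end{thm}

\begin{thm}\label{thm2}
Assume \eqref{data} and let $0\leq\beta<\frac17$. There is a weak solution of \eqref{euler}--\eqref{maxwell} in the class \eqref{class} that satisfies \eqref{energy} with $\cD>0$.
\end{thm}

We prove both at once. For any prescribed $\cD\in C^\infty([0,T]\times\T^3)$ we construct a continuum of solutions of \eqref{euler}--\eqref{energy} in the class \eqref{class} that coincide on $[0,T/2]$. As in the proofs of these theorems in \cite{MQ23}, the density is $n=n_0(x)$.

The schemes of \cite{DK22,GK22,MQ23} mollify the approximate solution in space and along its flow, deform Mikado flows by the flow map, and invert the divergence by a nonlocal operator. Most of their length goes into estimating material derivatives of the results. Three observations remove this work.

First, the pressure is a fixed smooth function, so the acceleration of an approximate solution is controlled by the divergence of its Reynolds stress. On the relevant time scale, trajectories can therefore be replaced by straight lines. The velocity, the density and the errors can all be frozen in each cell without lowering the exponent. The perturbation then depends only on point values of the previous approximate solution, and no derivative is lost.

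Second, we regard the fluxes of momentum and energy as unknowns in a linear system, and we perturb them by explicit local potentials. The new stress and current are then given by two algebraic identities.

Third, the terms created by the electromagnetic force are so small that a Schauder estimate disposes of them. The resonance in the Maxwell equations, which takes a four-case computation in \cite{MQ23}, is handled by a short compactness argument.

The exponent arises as follows. One step adds waves of amplitude $a$ and wavelength $\ell/N$ in cells of size $\ell$. It leaves a current of size $a^3/N$. The next amplitude can be $a/K$ if $N\approx K^3$. The new velocity has gradient $aN/\ell$ and may vary only by $a/(KN)$ across a new cell. So the new cells have size $\ell/(KN^2)\approx\ell/K^7$.

Several ingredients are taken from earlier work. The current and its cancellation by cubic terms are due to Isett \cite{Is22}. The cell sizes, the separation of Mikado flows \cite{DaS17} by shifts, the correction of the mean energy and the bifurcation by a change of sign come from \cite{DK22}. Fixing a smooth density follows \cite{GK22}. From \cite{MQ23} we take the generation of the momentum by a vector potential, the resulting form of the profiles, and the ordinary differential equation for the mean electric field. Waves moving with frozen velocities appear in \cite{DS13,DS14}, localized waves in \cite{DS09,IO16}, and geometrically growing frequencies in \cite{CDS12}. The energy flux is used as an unknown in the constructions of bounded solutions in \cite{GeK,Ma23}. Our contribution is the fully frozen scheme described above. The only results used without proof are the classical elliptic estimates \eqref{schauder}.

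\subsection{Organization of the paper}
Section \ref{s:scheme} states the two inductive propositions. Section \ref{s:freeze} introduces the cells, and Section \ref{s:pert} constructs the perturbation. The new errors are computed in Section \ref{s:errors} and estimated in Section \ref{s:est}. Section \ref{s:ind} proves the propositions, Section \ref{s:start} gives the starting tuple, and Section \ref{s:thm} proves the theorems. The appendix recalls the inverse divergence operators.

\section{Induction scheme}\label{s:scheme}

Fix $n=n_0(x)$ and $\cD\in C^\infty([0,T]\times\T^3)$. Put $\Pi=e(n)+p(n)/n$, so that $n\nabla\Pi=\nabla p(n)$. We always write
\[
u=m/n,\qquad \cE=E+\nabla\Pi,\qquad D_t=\partial_t+u\cdot\nabla .
\]
The spatial mean of a periodic function $g$ is $\av g$, and $\Delta^{-1}g$ is the mean-zero solution of $\Delta v=g-\av g$.

\begin{df}
A \emph{subsolution} is a tuple $(m,E,B,U,Q)$ of smooth fields on $[0,T]\times\T^3$, with $U$ a symmetric matrix and $\av B=0$, that satisfies \eqref{maxwell} and
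\begin{equation}\label{sub}
\partial_tm+\Div U+n\cE+m\times B=0,\qquad
\tfrac12\partial_t\tr U+\Div Q+m\cdot\cE=-\cD .
\end{equation}
Its \emph{Reynolds stress} and \emph{current} are
\begin{equation}\label{errors}
R=U-m\otimes u,\qquad \varphi=Q-\tfrac12(\tr U)u-Ru .
\end{equation}
\end{df}

Since $n$ is stationary, \eqref{maxwell} implies $\Div m=0$. Hence every subsolution satisfies
\begin{equation}\label{accel}
nD_tu=-\Div R-n\cE-m\times B .
\end{equation}

The parameters are chosen in the following order: an integer $\kappa\geq1$; an amplitude $a_0\geq1$ with $a_0T/2\pi\in\N$; a large integer $H$; and a small length $\ell_0$ with $2\pi/\ell_0\in\N$. Set
\begin{equation}\label{param}
\begin{gathered}
K=H^\kappa,\qquad N=HK^3,\qquad \sigma=\frac1{HN},\qquad L=H^2KN^2=H^4K^7,\\
a_q=a_0K^{-q},\qquad \ell_q=\ell_0L^{-q},\qquad \tau_q=\ell_q/a_q .
\end{gathered}
\end{equation}
Then $2\pi/\ell_q$ and $T/\tau_q$ are integers, and
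\begin{equation}\label{small}
a_q\leq a_0,\qquad \ell_q\leq\ell_0a_q^7,\qquad \tau_q\leq\ell_0a_q^6 .
\end{equation}
We use the following notation.
\begin{itemize}
\item The index $q$ is usually omitted, and a prime marks an object at level $q+1$. Thus $a'=a/K$, $\ell'=\ell/L$ and $\tau'=K\tau/L$.
\item $\|\cdot\|_j$ is the $C^j$ norm in space and time jointly. For a given subsolution at level $q$,
\[
[F]=\ell\|\nabla F\|_0+\tau\|D_tF\|_0 .
\]
\item The constant in $\lesssim$ may depend on $n,h,p,\cD,T,a_0$, but not on $H$, $\ell_0$ or $q$. The constant in $\lesssim_H$ may also depend on $H$ and $\kappa$. We absorb the former by taking $H$ large, and the latter by taking $\ell_0$ small.
\end{itemize}

Section \ref{ss:weights} fixes two positive constants $\varepsilon_*$ and $M$ that depend only on $n$. A subsolution is \emph{$q$-admissible} if
\begin{gather}
\|u\|_0+2Ma\leq2Ma_0,\qquad \|(E,B)\|_1+2Ha\leq H^2,\qquad \|(E,B)\|_2\leq\ell^{-1},\label{I1}\\
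\|R-a^2\Id\|_0\leq\varepsilon_*a^2,\qquad \|\varphi\|_0\leq\varepsilon_*a^3,\label{I2}\\
[u]\leq\sigma a,\qquad [R]\leq\sigma a^2,\qquad [\varphi]\leq\sigma a^3 .\label{I3}
\end{gather}

\begin{pp}[Inductive proposition]\label{p:ind}
Fix $\kappa$ and $a_0$. Let $H$ be sufficiently large, and then let $\ell_0$ be sufficiently small. For every $q\geq0$ there is a rule that assigns to each $q$-admissible subsolution and each sign $\varsigma\in\{\pm1\}$ a $(q+1)$-admissible subsolution with
\begin{equation}\label{incr}
\|u'-u\|_0\leq Ma,\qquad
\|m'-m\|_j+\|(E'-E,B'-B)\|_{j+1}\lesssim_Ha\ell^{-j}\quad(j=0,1).
\end{equation}
\end{pp}

\begin{pp}[Bifurcating inductive proposition]\label{p:bif}
The rule can be chosen with two further properties.
\begin{enumerate}
\item[(i)] The two outputs from the same subsolution satisfy $\|m'_{\varsigma=1}-m'_{\varsigma=-1}\|_0\geq\frac14\sqrt{\varepsilon_0}\,a$.
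\item[(ii)] If two $q$-admissible subsolutions agree on $[0,t_*]$, where $\tau\leq t_*\leq T$, then their outputs agree on $[0,t_*-\tau]$, whatever the signs.
\end{enumerate}
\end{pp}

In Sections \ref{s:freeze}--\ref{s:ind} we fix a $q$-admissible subsolution and a sign $\varsigma$.

\section{Freezing of the coefficients}\label{s:freeze}

We regard all fields as periodic functions of $x\in\R^3$. For a lattice point $I=(t_I,x_I)\in(\tau\Z\cap[0,T])\times\ell\Z^3$, put
\[
c_I=u(I),\qquad n_I=n(x_I),\qquad s_I=\frac{t-t_I}{\tau},\qquad y_I=\frac{x-x_I-c_I(t-t_I)}{\ell}.
\]
The \emph{cell} $\cC_I$ is the set of $(t,x)\in[0,T]\times\R^3$ with $(s_I,y_I)\in(-1,1)^4$. In the coordinates $(s,y)=(s_I,y_I)$,
\begin{equation}\label{coords}
\ell\nabla=\nabla_y,\qquad \ell\partial_t=a\partial_s-c_I\cdot\nabla_y,\qquad \tau D_t=\partial_s+a^{-1}(u-c_I)\cdot\nabla_y .
\end{equation}

Fix $\theta\in C_c^\infty((-1,1))$ with $\theta\geq0$ and $\sum_{k\in\Z}\theta^2(\cdot+k)=1$. On $\R^4$ define
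\[
\chi(s,y)=\theta(s)\theta(y_1)\theta(y_2)\theta(y_3),\qquad \omega=\sum_{k\in\Z^4}\chi^3(\cdot+k).
\]
The function $\omega$ is smooth, periodic and positive, and it is a product of functions of one variable. We write $\chi_I=\chi(s_I,y_I)$ and $\omega_I=\omega(s_I,y_I)$.

All errors will be measured in the single norm
\[
\|F\|_*=\|F\|_0+N^{-1}[F],
\]
or in its restriction to a cell. By the Leibniz rule, $\|FG\|_*\lesssim\|F\|_*\|G\|_*$. We write $F=O_*(r)$ if $\|F\|_*\lesssim r$. For a function of $(s,y)$, we write $F=O(N^{-k})$ if
\[
F\in C_c^\infty((-1,1)^4)\qquad\text{and}\qquad |\partial_s^i\nabla_y^jF|\lesssim_{i,j}N^{j-k}\quad\text{for all }i,j\geq0 .
\]

\begin{lm}\label{l:cells}\
\begin{enumerate}
\item[(a)] If $\cC_I$ meets $\cC_J$, then $|c_I-c_J|\leq8\sigma a$. Each cell meets at most $648$ cells, itself included.
\item[(b)] On $\cC_I$,
\[
u-c_I=O_*(a/N),\quad R-R(I)=O_*(a^2/N),\quad \varphi-\varphi(I)=O_*(a^3/N),\quad n-n_I=O_*(1/N).
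\]
If $F=O(N^{-k})$, then $F(s_I,y_I)=O_*(N^{-k})$.
\item[(c)] $\sum_I\chi_I^2=1+O_*(1/N)$ and $\sum_I\chi_I^3/\omega_I=1+O_*(1/N)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $X(t)$ be the trajectory of $u$ through $I$, and let $|t-t_I|\leq\tau$. Then $|\dot X-c_I|\leq\tau\|D_tu\|_0\leq\sigma a$, so $X(t)$ lies within $\sigma\ell$ of $x_I+c_I(t-t_I)$. Going from $I$ along the trajectory and then along a spatial segment, we obtain for any $F$
\begin{equation}\label{freeze}
|F(t,x)-F(I)|\leq(2+|y_I|)\,[F]\qquad(|s_I|\leq1,\ x\in\R^3).
\end{equation}
In particular $|u-c_I|\leq4\sigma a$ on $\cC_I$, which gives the first claim of (a). At a common point of $\cC_I$ and $\cC_J$,
\[
x_J-x_I-c_I(t_J-t_I)=(c_I-c_J)(t-t_J)+\ell(y_I-y_J).
\]
Each component of the right side is less than $3\ell$ in absolute value. So for given $I$ there are at most $3$ choices of $t_J$, and for each at most $6^3$ choices of $x_J$.

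The first three estimates in (b) follow from \eqref{freeze} and \eqref{I3}. On $\cC_I$ we have $|n-n_I|+[n]\lesssim\tau$, and $\tau\leq1/N$ by \eqref{small}. The last claim of (b) follows from \eqref{coords}.

For (c), let $\rho$ be $\chi^2$ or $\chi^3/\omega$. By \eqref{coords} and (a), $[\sum_I\rho(s_I,y_I)]\lesssim1$, so it remains to bound the supremum. Fix $(t,x)$, and define $y_I^*$ like $y_I$, but with $u(t,x)$ in place of $c_I$. For fixed $t_I$, the points $y_I^*$ run through a translate of $\Z^3$. Since $\rho$ is a product of one-dimensional partitions of unity and $T/\tau\in\N$, we get
\[
\sum_I\rho(s_I,y_I^*)=1 .
\]
For $|s_I|\leq1$, \eqref{freeze} gives $|y_I-y_I^*|\leq\sigma(2+|y_I|)$. If $\rho(s_I,y_I)$ or $\rho(s_I,y_I^*)$ is nonzero, then $|y_I|$ or $|y^*_I|$ is at most $2$. Hence both are at most $3$, and $|y_I-y_I^*|\leq5\sigma$. Only boundedly many $I$ have $|s_I|\leq1$ and $|y_I^*|\leq3$, so $|\sum_I\rho(s_I,y_I)-1|\lesssim\sigma\leq1/N$.
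\end{proof}

By (a), a sum over $I$ of terms that are supported in $\cC_I$ and are $O_*(r)$ is again $O_*(r)$.

\section{Construction of the perturbation}\label{s:pert}

\subsection{Mikado flows}
We use fifteen unit vectors. Let $f_1,f_2,f_3$ be the standard basis. Let $f_4,\dots,f_9$ be the vectors $(f_i\pm f_k)/\sqrt2$ with $1\leq i<k\leq3$. Put $f_{j+6}=f_j$ for $4\leq j\leq9$.

The line $\R f_j$ projects to a closed circle $\Gamma_j$ in the unit torus $\R^3/\Z^3$, and each sum $\Gamma_i+\Gamma_j$ is a compact null set. Fix $\eta>0$ so small that the open $3\eta$-neighbourhood of each $\Gamma_i+\Gamma_j$ has measure less than $10^{-4}$, and the open $\eta$-neighbourhood $\Gamma_j^\eta$ of each $\Gamma_j$ is an embedded tube.

A stationary potential $\Psi$ seen from a frame moving with velocity $c$ produces the electric current $\Delta\Psi-(c\cdot\nabla)^2\Psi$. This operator is not elliptic for $|c|\geq1$, but the next lemma holds uniformly in $c$.

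\begin{lm}\label{l:profile}
There are absolute constants $\mu_0>0$ and $C_r$, $r\geq0$, with the following property. For every $j$ and every $c\in\R^3$ there is $\Psi\in C_c^\infty(\Gamma_j^\eta)$ with $f_j\cdot\nabla\Psi=0$ such that $\psi=\Delta\Psi-(c\cdot\nabla)^2\Psi$ satisfies
\[
\av{\psi^2}=1,\qquad \av{\psi^3}\geq\mu_0,\qquad \|\Psi\|_{C^r}+\|\psi\|_{C^r}\leq C_r .
\]
\end{lm}

\begin{proof}
Identify functions on the tube that are constant along $f_j$ with functions on its cross-section, a disc $\Omega\subset f_j^\perp$. For a symmetric $2\times2$ matrix $A$, write $\cL_A=A:\nabla^2$.

Let $A$ have Frobenius norm $|A|=1$. Choose $0\neq\Psi_1\in C_c^\infty(\Omega)$. Taking Fourier transforms shows that $\cL_A\Psi_1\neq0$. Choose $\Psi_2\in C_c^\infty(\Omega)$ equal to $\frac12x\cdot Ax$ near the support of $\Psi_1$, so that $\cL_A\Psi_2=1$ there. In the polynomial
\[
r\mapsto\av{(r\cL_A\Psi_1+\cL_A\Psi_2)^3},
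\]
the coefficient of $r^2$ is $3\av{(\cL_A\Psi_1)^2}>0$. So the polynomial is not identically zero. After a change of sign if necessary, some $\Phi\in C_c^\infty(\Omega)$ has $\av{(\cL_A\Phi)^3}>0$. This condition is open in $A$. By compactness there are $\mu>0$ and a finite family of functions such that, for each $A$ with $|A|=1$, some member $\Phi_A$ has $\av{(\cL_A\Phi_A)^3}\geq\mu$. Then $\nu_A=\av{(\cL_A\Phi_A)^2}^{1/2}$ lies between two positive constants.

Now let $\bar c$ be the projection of $c$ onto $f_j^\perp$. On the functions considered, $\Delta-(c\cdot\nabla)^2=\cL_{A_c}$ with $A_c=\Id-\bar c\otimes\bar c$. This matrix has the eigenvalue $1$, so $|A_c|\geq1$. Take $A=A_c/|A_c|$ and $\Psi=\Phi_A/(\nu_A|A_c|)$.
\end{proof}

Fix such a choice $\Psi_{j,c}$, $\psi_{j,c}$ once and for all, with $\Psi_{j+6,c}=\Psi_{j,c}$ for $4\leq j\leq9$.

\subsection{Shifts}
\begin{lm}\label{l:shifts}
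There are $z_{I,j}\in\R^3/\Z^3$, $2\pi$-periodic in $x_I$, such that the sets
\[
\{(t,x)\in\cC_I:\ Ny_I+z_{I,j}\in\Gamma_j^\eta\},\qquad 1\leq j\leq15,
\]
are pairwise disjoint as $(I,j)$ varies. Each $z_{I,j}$ is determined by the velocities $c_J$ with $t_J\leq t_I$.
\end{lm}

\begin{proof}
Suppose $\cC_I$ meets $\cC_J$. The difference $v_{IJ}=N(y_I-y_J)$ depends only on $t$. For $|t-t_I|\leq\tau$, Lemma \ref{l:cells}(a) gives
\[
|v_{IJ}(t)-v_{IJ}(t_I)|\leq N|c_I-c_J|/a\leq8/H\leq\eta .
\]
Hence the sets labelled $(I,i)$ and $(J,j)$ can meet only if $z_{I,i}-z_{J,j}+v_{IJ}(t_I)$ lies in the $3\eta$-neighbourhood of $\Gamma_i+\Gamma_j$.

A cell does not meet its own periodic translates. List the finitely many pairs $(I,i)$, modulo the period, in a fixed order in which $t_I$ is nondecreasing, and choose the shifts one at a time. At each step the earlier choices exclude at most $15\cdot648<10^4$ open sets, each of measure less than $10^{-4}$. Take the lexicographically first point of $[0,1]^3$ that is not excluded.
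\end{proof}

We now set
\[
\Psi_{I,j}=\Psi_{j,c_I}(\cdot+z_{I,j}),\qquad \psi_{I,j}=\psi_{j,c_I}(\cdot+z_{I,j}),\qquad \mu_{I,j}=\av{\psi_{I,j}^3}.
\]
The index $I$ is omitted while we work in a single cell.

\subsection{Choice of the weights}\label{ss:weights}
The matrices $f_j\otimes f_j$, $4\leq j\leq9$, form a basis of the symmetric matrices, and their sum is $2\Id$. Let $\Lambda_j$ be the dual basis, so $\Lambda_j(\Id)=\frac12$. Put $\varsigma_I=\varsigma$ if $t_I=T$, and $\varsigma_I=1$ otherwise. Define functions of $(s,y)$ by
\begin{align*}
\gamma_j&=\Big(\frac{2n_I^2\,\varphi(I)\cdot f_j}{a^3\mu_j\,\omega}\Big)^{1/3},&&1\leq j\leq3,\\
\gamma_j=-\gamma_{j+6}&=\varsigma_I\Big[\frac{n_I}2\,\Lambda_j\Big(\frac{R(I)}{a^2}-\frac{\Id}{K^2}-\frac1{n_I}\sum_{i=1}^3\gamma_i^2f_i\otimes f_i\Big)\Big]^{1/2},&&4\leq j\leq9 .
\end{align*}
By \eqref{I2}, we can fix $\varepsilon_*$, depending only on $n$, so that whenever $K^{-2}\leq\varepsilon_*$,
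\begin{equation}\label{gamma}
\gamma_j^2\leq n_I\quad(1\leq j\leq15),\qquad \gamma_j^2\geq n_I/8\quad(4\leq j\leq15).
\end{equation}
The first three weights are bounded constants times $\omega^{-1/3}$. Together with \eqref{gamma}, this shows that all the weights are smooth, with derivatives of each order $\lesssim1$. The amplitudes $b_j=\chi\gamma_j$ satisfy
\begin{equation}\label{moments}
\frac{a^2}{n_I}\sum_{j=1}^{15}b_j^2f_j\otimes f_j=\chi^2\big(R(I)-a'^2\Id\big),\qquad
\frac{a^3}{2n_I^2}\sum_{j=1}^{15}\mu_jb_j^3f_j=\frac{\chi^3}{\omega}\varphi(I).
\end{equation}
In the second sum the terms with $j\geq4$ cancel in pairs. Finally, with $C_0$ from Lemma \ref{l:profile}, we set
\[
M=1+C_0\sqrt{\max n}\,/\min n .
\]

\subsection{Building blocks}
In this subsection $\nabla$, $\Div$ and $\Delta$ act in $y$. In view of \eqref{coords}, put $\Box_I=\Delta-(a\partial_s-c_I\cdot\nabla)^2$.

\begin{lm}\label{l:block}
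For each $I$ there are a divergence-free field $W=O(N^{-4})$, a symmetric matrix field $S$ and a vector field $Y$ such that, with $w=\Delta\Box_IW$,
\begin{equation}\label{linear}
\Div w=0,\qquad \partial_sw+\Div S=0,\qquad \tfrac12\partial_s\tr S+\Div Y=0,
\end{equation}
and
\begin{align}
w&=\sum_jb_j\psi_jf_j+O(N^{-1}),\label{w}\\
S&=\frac1{n_I}\sum_jb_j^2(\psi_j^2-1)f_j\otimes f_j+O(N^{-1}),\label{S}\\
Y&=\frac1{2n_I^2}\sum_jb_j^3(\psi_j^3-\mu_j)f_j+\frac{5}{2K^2n_I}\,w+O(N^{-1}).\label{Y}
\end{align}
Here $\psi_j$ is evaluated at $Ny$.
\end{lm}

\begin{proof}
For a unit vector $f$ and a scalar function $G$, let $\partial_f=f\cdot\nabla$ and
\[
\cV_fG=f\Delta G-\nabla\partial_fG,\qquad
\cS_fG=f\otimes f\,\Delta G-f\otimes\nabla\partial_fG-\nabla\partial_fG\otimes f+\Id\,\partial_f^2G .
\]
Direct differentiation gives
\begin{equation}\label{pot}
\Div\cV_fG=0,\qquad \Div\cS_fG=0,\qquad \tr\cS_fG=\Div(\nabla G+f\partial_fG).
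\end{equation}
Let $b$ be a power of one of the amplitudes, and let $g$ be a smooth periodic function with $\partial_fg=0$. Define
\[
\{b,g\}=N^{-2}\,b(s,y)\,(\Delta^{-1}g)(Ny).
\]
Both $\{b,g\}$ and $\partial_f\{b,g\}$ are $O(N^{-2})$, with constants that depend on the $C^r$ norms of $g$. Therefore
\begin{equation}\label{lead}
\cV_f\{b,g\}=b\,(g-\av g)f+O(N^{-1}),\qquad
\cS_f\{b,g\}=b\,(g-\av g)f\otimes f+O(N^{-1}),
\end{equation}
where $g$ is evaluated at $Ny$. Now put $G_j=n_I^{-1}\{b_j^2,\psi_j^2\}$ and
\begin{align*}
W&=N^{-4}\sum_j\cV_{f_j}\{b_j,\Delta^{-1}\Psi_j\},\qquad V=\Box_IW,\qquad w=\Delta V,\\
S&=\sum_j\cS_{f_j}G_j-\partial_s(\nabla V+\nabla V^\top),\\
Y&=\frac1{2n_I^2}\sum_j\cV_{f_j}\{b_j^3,\psi_j^3\}+\frac5{2K^2n_I}\,w-\frac12\partial_s\sum_j(\nabla G_j+f_j\partial_{f_j}G_j).
\end{align*}
Since $\Div V=0$, the matrix $\nabla V+\nabla V^\top$ is trace-free and has divergence $w$. Together with \eqref{pot}, this proves \eqref{linear}.

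By \eqref{lead}, $W=N^{-4}\sum_jb_j\,(\Delta^{-1}\Psi_j)(Ny)f_j+O(N^{-5})$. Recall that $a+|c_I|\lesssim1$. When we apply $\Delta\Box_I$, every term is $O(N^{-1})$ except those in which four $y$-derivatives fall on $(\Delta^{-1}\Psi_j)(Ny)$. These produce $\Delta\Psi_j-(c_I\cdot\nabla)^2\Psi_j=\psi_j$, which proves \eqref{w}. Finally, $V$ and $G_j$ are $O(N^{-2})$. So the terms of $S$ and $Y$ that begin with $\partial_s$ are $O(N^{-1})$, and \eqref{S} and \eqref{Y} follow from \eqref{lead}.
\end{proof}

We write $W_I,w_I,S_I,Y_I$ for these fields evaluated at $(s_I,y_I)$. They are supported in $\cC_I$.

\subsection{The definition of the perturbation}
For $c\in\R^3$, the Galilean transformation of a triple is the linear map
\[
\cG_c(w,S,Y)=\Big(w,\ \ S+c\otimes w+w\otimes c,\ \ Y+Sc+\tfrac12(\tr S)c+(c\cdot w)c+\tfrac12|c|^2w\Big).
\]
Expanding shows that $\cG_c\cG_d=\cG_{c+d}$. Suppose that $c$ is constant and $\Div w=0$, and write $\cG_c(w,S,Y)=(w,\bar S,\bar Y)$ and $D^c=\partial_t+c\cdot\nabla$. Then
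\begin{equation}\label{boost}
\partial_tw+\Div\bar S=D^cw+\Div S,\qquad
\tfrac12\partial_t\tr\bar S+\Div\bar Y=\tfrac12D^c\tr S+\Div Y+c\cdot(D^cw+\Div S).
\end{equation}

The principal part of the perturbation is
\begin{gather*}
(m_p,U_p,Q_p)=\sum_I\cG_{c_I}(aw_I,a^2S_I,a^3Y_I),\\
W_p=a\ell^4\sum_IW_I,\qquad E_p=-\partial_t\Delta W_p,\qquad B_p=\curl\Delta W_p .
\end{gather*}
These fields are periodic in $x$. By \eqref{coords}, $m_p=\Delta(\Delta-\partial_t^2)W_p$. Since $\Div W_p=0$, we get
\begin{equation}\label{pmax}
\partial_tE_p-\curl B_p=m_p,\qquad \partial_tB_p+\curl E_p=0,\qquad \Div E_p=\Div B_p=0,\qquad \av{B_p}=0 .
\end{equation}
In $\cC_I$ we have $\ell D^{c_I}=a\partial_s$, so \eqref{linear} and \eqref{boost} give
\begin{equation}\label{plin}
\partial_tm_p+\Div U_p=0,\qquad \tfrac12\partial_t\tr U_p+\Div Q_p=0 .
\end{equation}
Moreover, \eqref{coords} and $W=O(N^{-4})$ imply
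\begin{equation}\label{West}
\|W_p\|_j\lesssim_ja\,(\ell/N)^{4-j}\qquad(j\geq0).
\end{equation}

It remains to balance the change in the electromagnetic force and in its work. Let
\[
F_p=nE_p+(m+m_p)\times B_p+m_p\times B,
\]
and let $\xi=\xi(t)\in\R^3$ solve
\begin{equation}\label{ode}
\ddot\xi+\av n\,\xi=-\av{F_p},\qquad \xi(0)=\dot\xi(0)=0 .
\end{equation}
Define
\[
m'=m+m_p+\dot\xi,\qquad E'=E+E_p+\xi,\qquad B'=B+B_p .
\]
By \eqref{pmax}, these satisfy \eqref{maxwell} and $\av{B'}=0$. Next put
\begin{align*}
F&=\ddot\xi+(n\cE'+m'\times B')-(n\cE+m\times B)=F_p+\ddot\xi+n\xi+\dot\xi\times B',\\
G&=m'\cdot\cE'-m\cdot\cE=m'\cdot(E_p+\xi)+(m_p+\dot\xi)\cdot\cE .
\end{align*}
By \eqref{ode}, $\av F=0$. With the operator $\cR$ of Appendix \ref{app}, set
\[
U_c=-\cR F-\frac23\Big(\int_0^t\av G\Big)\Id,\qquad Q_c=-\nabla\Delta^{-1}G .
\]
Then $\Div U_c=-F$ and $\frac12\partial_t\tr U_c+\Div Q_c=-G$. Together with \eqref{plin}, this shows that $(m',E',B',U',Q')$ is a subsolution, where
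\[
U'=U+U_p+U_c,\qquad Q'=Q+Q_p+Q_c .
\]

\section{Definition of the new errors}\label{s:errors}

The new errors $R'$ and $\varphi'$ are defined by \eqref{errors}. To compute them, we view the perturbation from the frame of the old velocity. Put $\tm=m'-m$ and $\tu=\tm/n$. Define $\hat U$ and $\hat Q$ pointwise by
\begin{equation}\label{hat}
\begin{aligned}
(\tm,\hat U,\hat Q)&=\cG_{-u}(\tm,U'-U,Q'-Q)\\
&=\sum_I\cG_{c_I-u}(aw_I,a^2S_I,a^3Y_I)+\cG_{-u}(\dot\xi,U_c,Q_c).
\end{aligned}
\end{equation}

\begin{lm}\label{l:alg}
We have
\begin{align}
R'&=R+\hat U-\tm\otimes\tu,\label{Rnew}\\
\varphi'&=\varphi+\hat Q-\tfrac12|\tu|^2\tm-R'\tu-\tfrac12(\tr R')\tu .\label{phinew}
\end{align}
\end{lm}

\begin{proof}
We have $(\tm,U'-U,Q'-Q)=\cG_u(\tm,\hat U,\hat Q)$. In particular $U'-U=\hat U+u\otimes\tm+\tm\otimes u$, which gives \eqref{Rnew}. By \eqref{errors},
\[
\varphi'-\varphi=\Big(Q'-Q-\tfrac12\tr(U'-U)\,u\Big)-(R'-R)u-\tfrac12(\tr U')\tu-R'\tu .
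\]
The first bracket equals $\hat Q+\hat Uu+\frac12|u|^2\tm$. Also $(R'-R)u=\hat Uu-(u\cdot\tu)\tm$ and $\tr U'=\tr R'+n|u+\tu|^2$. Substituting these three expressions gives \eqref{phinew}.
\end{proof}

\section{Estimates on the new errors}\label{s:est}

\subsection{The electromagnetic correction}
\begin{lm}\label{l:corr}
We have $\|\xi\|_2\leq a$ and $\|(\dot\xi,U_c,Q_c)\|_*\leq a^3/N$.
\end{lm}

\begin{proof}
Say that $X$ has \emph{type} $(\nu,r)$ if $\|X\|_j\lesssim_H\ell^{\nu-j}$ for $0\leq j\leq r$. A product of fields of types $(\nu_1,r)$ and $(\nu_2,r)$ has type $(\nu_1+\nu_2,r)$. Write $m_p=\Delta V_p$ with $V_p=(\Delta-\partial_t^2)W_p$. By \eqref{West}, \eqref{I1} and \eqref{I3},
\begin{itemize}
\item $E_p$, $B_p$ and $\nabla V_p$ have type $(1,2)$;
\item $n$, $B$ and $\cE$ have type $(0,2)$;
\item $m$, $m_p$, $\nabla B$ and $\nabla\cE$ have type $(0,1)$.
\end{itemize}
Call $X$ \emph{negligible} if $X=X_0+\sum_{i=1}^3\partial_iX_i$, where $X_0$ has type $(1,1)$ and $X_1,X_2,X_3$ have type $(1,2)$. The identity
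\[
m_p\times B=\sum_i\partial_i(\partial_iV_p\times B)-\sum_i\partial_iV_p\times\partial_iB
\]
shows that $m_p\times B$ is negligible, and the same argument applies to $m_p\cdot\cE$. The other terms of $F_p$ have type $(1,1)$. Hence $F_p$ is negligible, and $\av{F_p}$ has type $(1,1)$.

Duhamel's formula for \eqref{ode}, followed by the equation and its time derivative, gives $\|\xi\|_2\lesssim_H\ell$ and $\|\xi\|_3\lesssim_H1$. The first claim now follows from \eqref{small}. Also $\xi$, $\dot\xi$ and $\ddot\xi$ have type $(1,1)$, so $F$ and $G$ are negligible.

Let $\cK$ be $\cR$ or $\nabla\Delta^{-1}$, and let $X$ be negligible. By \eqref{Kest} and interpolation,
\[
\|\cK X\|_0\lesssim\|X_0\|_0+\sum_i\|X_i\|_0^{3/4}\|X_i\|_1^{1/4}\lesssim_H\ell^{3/4}.
\]
Since $\cK$ commutes with space and time derivatives, the same argument gives $\|\cK X\|_1\lesssim_H\ell^{-1/4}$. Moreover $\av G$ has type $(1,1)$. So $Z=(\dot\xi,U_c,Q_c)$ has type $(\frac34,1)$, and by \eqref{small}
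\[
\|Z\|_*\lesssim\|Z\|_0+\tau\|Z\|_1\lesssim_H\ell^{3/4}a^{-1}\leq\ell_0^{3/4}a^{17/4}\lesssim\ell_0^{3/4}a^3 .
\]
This is at most $a^3/N$ when $\ell_0$ is small.
\end{proof}

\subsection{The Reynolds stress and the current}
\begin{pp}\label{p:err}
We have $R'=a'^2\Id+O_*(a^2/N)$ and $\varphi'=O_*(a^3/N)$.
\end{pp}

\begin{proof}
In this proof $b_{I,j}$ is evaluated at $(s_I,y_I)$ and $\psi_{I,j}$ at $Ny_I$. By Lemmas \ref{l:cells}(b) and \ref{l:block}, the fields $w_I,S_I,Y_I$ are $O_*(1)$, and $c_I-u=O_*(a/N)$ on $\cC_I$. Also $u=O_*(1)$ and $a\lesssim1$. Therefore \eqref{hat}, \eqref{w} and Lemma \ref{l:corr} give
\begin{gather}
\tm=a\sum_Iw_I+O_*(a/N)=a\sum_{I,j}b_{I,j}\psi_{I,j}f_j+O_*(a/N),\label{tm}\\
\hat U=a^2\sum_IS_I+O_*(a^2/N),\qquad \hat Q=a^3\sum_IY_I+O_*(a^3/N).\label{hatest}
\end{gather}
By Lemma \ref{l:shifts}, at most one term $b_{I,j}\psi_{I,j}$ is nonzero at any point. By Lemma \ref{l:cells}(b), $1/n=1/n_I+O_*(1/N)$ on $\cC_I$. Hence
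\begin{align}
\tm\otimes\tu&=\sum_{I,j}\frac{a^2}{n_I}\,b_{I,j}^2\psi_{I,j}^2\,f_j\otimes f_j+O_*(a^2/N),\label{quad}\\
\tfrac12|\tu|^2\tm&=\sum_{I,j}\frac{a^3}{2n_I^2}\,b_{I,j}^3\psi_{I,j}^3\,f_j+O_*(a^3/N).\label{cub}
\end{align}

Insert \eqref{hatest}, \eqref{S} and \eqref{quad} into \eqref{Rnew}. The terms containing $\psi_{I,j}^2$ cancel, and \eqref{moments} yields
\[
R'=R-\sum_I\chi_I^2\big(R(I)-a'^2\Id\big)+O_*(a^2/N).
\]
By Lemma \ref{l:cells}(b) we may replace $R(I)$ by $R$. Since $R=O_*(a^2)$, Lemma \ref{l:cells}(c) then gives $R'=a'^2\Id+O_*(a^2/N)$.

It follows that
\[
R'\tu+\tfrac12(\tr R')\tu=\tfrac52a'^2\tu+O_*(a^3/N)=a^3\sum_I\frac{5}{2K^2n_I}\,w_I+O_*(a^3/N).
\]
Insert this, \eqref{hatest}, \eqref{Y} and \eqref{cub} into \eqref{phinew}. The terms containing $\psi_{I,j}^3$ cancel, and so do those containing $w_I$. By \eqref{moments} and Lemma \ref{l:cells}(b),(c),
\[
\varphi'=\varphi-\sum_I\frac{\chi_I^3}{\omega_I}\varphi(I)+O_*(a^3/N)=O_*(a^3/N).\qedhere
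\]
\end{proof}

\section{Proof of the inductive propositions}\label{s:ind}

\subsection{Proof of Proposition \ref{p:ind}}
By \eqref{tm}, \eqref{gamma} and Lemma \ref{l:shifts}, we have $\|\tu\|_0\leq(M-1)a+Ca/N$ with $C\lesssim1$. So $\|\tu\|_0\leq Ma$. By \eqref{West} and Lemma \ref{l:corr},
\[
\|\tm\|_j+\|(E'-E,B'-B)\|_{j+1}\lesssim a\,(N/\ell)^j\qquad(j=0,1).
\]
This proves \eqref{incr}. For large $H$ it also gives $\|(E'-E,B'-B)\|_1\leq Ha$ and $\|(E',B')\|_2\leq L/\ell$. Since $2a'\leq a$, \eqref{I1} holds at level $q+1$.

Next, $a^2/N=a'^2/(HK)$ and $a^3/N=a'^3/H$. So Proposition \ref{p:err} gives \eqref{I2} at level $q+1$ for large $H$.

It remains to prove \eqref{I3}. Let $[\cdot]'$ be the seminorm formed with $\ell'$, $\tau'$ and $D_t'=D_t+\tu\cdot\nabla$. Since $\tau\|\tu\|_0\leq M\ell$, we have $[X]'\lesssim(K/L)[X]$ for every $X$. Proposition \ref{p:err} gives $[R']\lesssim a^2$ and $[\varphi']\lesssim a^3$. Hence
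\[
\frac{[R']'}{a'^2}\lesssim\frac{K^3}L,\qquad \frac{[\varphi']'}{a'^3}\lesssim\frac{K^4}L .
\]
By \eqref{tm}, $\ell\|\nabla u'\|_0\lesssim Na$. For the material derivative we apply \eqref{accel} to the new subsolution. With \eqref{I1} and \eqref{small}, it gives
\[
\tau\|D_t'u'\|_0\lesssim\tau\big(\|\nabla R'\|_0+H^2\big)\lesssim a+H^2\tau\lesssim a .
\]
Therefore $[u']'/a'\lesssim K(N+K)/L$. All three ratios are $\lesssim KN/L=\sigma/H$. For large $H$ they are at most $\sigma$, which is \eqref{I3} at level $q+1$.\qed

\subsection{Proof of Proposition \ref{p:bif}}
(i) The cells, profiles and shifts do not depend on $\varsigma$. Take $I$ with $t_I=T$. Since $\av{\psi_{I,4}^2}=1$, there is a point $(T,x)$ with $|y_I|\leq\sqrt3/N$ and $|\psi_{I,4}(Ny_I)|\geq1$. There $\chi_I\geq\frac12$, because $\chi(0)=1$ and $N$ is large. At this point only the term $(I,4)$ contributes to the last sum in \eqref{tm}, and it changes sign with $\varsigma$. By \eqref{gamma}, the two momenta differ there by at least $a\sqrt{\varepsilon_0/8}-Ca/N$, with $C\lesssim1$. This exceeds $\frac14\sqrt{\varepsilon_0}\,a$.

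(ii) A cell that meets $\{t\leq t_*-\tau\}$ has $t_I<t_*\leq T$. Its block is independent of $\varsigma$. By Lemma \ref{l:shifts}, that block is determined by the values of the subsolution on $[0,t_I]$. So the two principal perturbations agree on $[0,t_*-\tau]$. The corrections $\xi$, $U_c$ and $Q_c$ are obtained by spatial operators and by integration forward from $t=0$. Hence they also agree there.\qed

\section{Construction of a starting tuple}\label{s:start}

\begin{lm}\label{l:start}
If $a_0$ is sufficiently large, then $H$ is sufficiently large, and then $\ell_0$ is sufficiently small, there is a $0$-admissible subsolution.
\end{lm}

\begin{proof}
Take $m=0$, $B=0$ and $E=\nabla\Delta^{-1}(h-n)+\bar E$, where the constant vector $\bar E$ is chosen so that $\av{n\cE}=0$. Since $\av h=\av n$, \eqref{maxwell} holds. Put
\[
U=\Big(a_0^2-\frac23\int_0^t\av\cD\Big)\Id-\cR(n\cE),\qquad Q=-\nabla\Delta^{-1}\cD .
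\]
Then \eqref{sub} holds, with $R=U$ and $\varphi=Q$. The fields $E$, $R-a_0^2\Id$ and $\varphi$ do not depend on any of the parameters, and $\varepsilon_*$ depends only on $n$. So \eqref{I2} holds for large $a_0$. The first condition in \eqref{I1} is trivial, and the second holds for large $H$. The third, and \eqref{I3}, hold for small $\ell_0$.
\end{proof}

\section{Proof of the theorems}\label{s:thm}

Given $\beta<\frac17$, choose $\kappa$ with $\beta(7\kappa+4)<\kappa$. By \eqref{param}, this means $L^\beta<K$. Choose $a_0$, $H$ and $\ell_0$, in this order, so that Lemma \ref{l:start} and Propositions \ref{p:ind} and \ref{p:bif} apply, and so that
\[
K>16M\|n\|_0/\sqrt{\varepsilon_0},\qquad \sum_q\tau_q\leq T/2 .
\]
Each sequence of signs $(\varsigma_q)_{q\geq0}$ produces a sequence of $q$-admissible subsolutions $(m_q,E_q,B_q,U_q,Q_q)$, starting from that of Lemma \ref{l:start}.

\emph{Convergence.} By \eqref{incr} and interpolation on $[0,T]\times\T^3$,
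\[
\|m_{q+1}-m_q\|_{C^\beta}+\|(E_{q+1}-E_q,B_{q+1}-B_q)\|_{C^{1,\beta}}\lesssim_Ha_q\ell_q^{-\beta}=a_0\ell_0^{-\beta}(L^\beta/K)^q .
\]
So $m_q\to m$ in $C^\beta$ and $(E_q,B_q)\to(E,B)$ in $C^{1,\beta}$. The limit satisfies \eqref{maxwell} and $\Div m=0$. By \eqref{I2}, $R_q$ and $\varphi_q$ tend to zero uniformly. Hence $U_q\to m\otimes u$ and $Q_q\to\frac12(m\cdot u)u$ uniformly. Passing to the limit in \eqref{sub} gives \eqref{euler} and
\[
\partial_t\frac{|m|^2}{2n}+\Div\Big(\frac{|m|^2}{2n}\,u\Big)+m\cdot E+m\cdot\nabla\Pi=-\cD
\]
in the sense of distributions. Since $E$ and $B$ are $C^1$, \eqref{maxwell} implies
\[
m\cdot E=\partial_t\frac{|E|^2+|B|^2}2+\Div(E\times B).
\]
Also $m\cdot\nabla\Pi=\Div\big((ne(n)+p(n))u\big)$ and $\partial_t(ne(n))=0$. This proves \eqref{energy}.

\emph{Non-uniqueness.} By Proposition \ref{p:bif}(ii) and induction, all these solutions agree on $[0,T-\sum_q\tau_q]$, which contains $[0,T/2]$. In particular they have the same initial data. Suppose two sequences of signs first differ at the index $q$, and let $m$ and $\bar m$ be the limiting momenta. By Proposition \ref{p:bif}(i) and \eqref{incr},
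\[
\|m-\bar m\|_0\geq\tfrac14\sqrt{\varepsilon_0}\,a_q-2M\|n\|_0\sum_{r>q}a_r\geq\Big(\tfrac14\sqrt{\varepsilon_0}-\frac{4M\|n\|_0}K\Big)a_q>0 .
\]
So different sequences give different solutions.

The choice $\cD=0$ proves Theorem \ref{thm1}, and the choice $\cD=1$ proves Theorem \ref{thm2}.\qed

\appendix
\section{Inverse divergence operators}\label{app}

For a vector field $F$ on $\T^3$, let $v=\Delta^{-1}F$. Following \cite{DS13}, define
\[
\cR F=\nabla v+\nabla v^\top-\tfrac12(\Div v)\Id-\tfrac12\nabla^2\Delta^{-1}\Div v .
\]
This matrix is symmetric and trace-free, and $\Div\cR F=F-\av F$. For a scalar $G$ we have $\Div\nabla\Delta^{-1}G=G-\av G$.

The classical estimates for the Poisson equation \cite[Chapter 4]{GT} give
\begin{equation}\label{schauder}
\|\nabla\Delta^{-1}g\|_{C^{1/4}(\T^3)}\leq C\|g\|_{C^0(\T^3)},\qquad
\|\nabla^2\Delta^{-1}g\|_{C^{1/4}(\T^3)}\leq C\|g\|_{C^{1/4}(\T^3)} .
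\end{equation}
Let $\cK$ be $\cR$ or $\nabla\Delta^{-1}$. Each entry of $\cK$ is a linear combination of operators $\partial_i\Delta^{-1}$ and $(\partial_j\partial_k\Delta^{-1})\partial_i\Delta^{-1}$. Therefore
\begin{equation}\label{Kest}
\|\cK g\|_{C^0(\T^3)}\leq C\|g\|_{C^0(\T^3)},\qquad
\|\cK\partial_ig\|_{C^0(\T^3)}\leq C\|g\|_{C^{1/4}(\T^3)} .
\end{equation}

\end{document}
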